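\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HM}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{u_{m,\phi}}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The droplet minimizer of the Cahn-Hilliard energy]{A short existence proof for the droplet-shaped local minimizer of the Cahn-Hilliard energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelantalis, Wagner, and Westdickenberg showed that the Cahn-Hilliard energy on a large torus has a droplet-shaped local minimizer in the critical regime of mean value near $-1$. A short, self-contained proof is given. Subtracting one constant from the order parameter separates the bulk energy from the surface energy, after which it suffices to study a single superlevel set. The argument needs neither the $\Gamma$-limit nor a quantitative isoperimetric inequality, and it reduces the error in the energy from $O(\phi^{1/3})$ to $O(\phi)$.
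\end{abstract}
\maketitle

\section{Introduction}

This paper concerns local minimizers of the Cahn-Hilliard energy
\[
\int\frac12|\nabla u|^2+G(u)\,dx,\qquad G(u)=\frac{(1-u^2)^2}{4},
\]
on a flat torus of dimension $d\geq2$ and side length $L$, among functions of mean $-1+\phi$. The excess mass can be spread over the torus or partly collected in a droplet where $u\approx1$. When $\phi\sim L^{-d/(d+1)}$, the two options have comparable cost. Global minimizers in this regime were described in \cite{BGLN,CCELM}. Gelantalis, Wagner, and Westdickenberg \cite[theorem 1.4]{GWW} then proved that the droplet survives as a local minimizer below the threshold of global minimality. Our purpose is to give a simpler proof of their theorem.

\subsection{The critical parameter regime}
Fix $\xi>0$ and let $\phi=\xi L^{-d/(d+1)}$. As in \cite{GWW}, we rescale space by $\phi$ and work on the torus $\T$ of side length $\phi L$. Setting
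\[
V:=\xi^{d+1}=\phi|\T|,
\]
we can write the admissible class and the rescaled energy gap as
\begin{align*}
X_\phi&:=\Big\{u\in H^1\cap L^4(\T):\int_\T(u+1)\,dx=V\Big\},\\
\E(u)&:=\int_\T\frac\phi2|\nabla u|^2+\frac1\phi\big(G(u)-G(-1+\phi)\big)\,dx.
\end{align*}
Let $\sigma_d$ be the area of the unit sphere in $\R^d$, so that $p(v):=\sigma_d^{1/d}(dv)^{(d-1)/d}$ is the perimeter of a ball of volume $v$, and let $c_0:=2\sqrt2/3$. The limiting energy of a droplet of volume $v$ is
\begin{equation}\label{f}
f(v):=c_0p(v)-4v+\frac{4v^2}{V}=c_0p(v)+\frac{(V-2v)^2}{V}-V.
\end{equation}
The derivative $f'$ is strictly convex, tends to $+\infty$ at $0$ and $\infty$, and is positive on $[V/2,\infty)$. Its minimum is negative exactly when $\xi>\tilde\xi_d$, where
\[
\tilde\xi_d^{\,d+1}:=\frac{2\sigma_d(d+1)^{d+1}}{d}\Big(\frac{c_0(d-1)}{4d}\Big)^d.
\]
We assume $\xi>\tilde\xi_d$ throughout. Then $f'$ has exactly two zeros $\nu_s<\nu_m<V/2$, and $f''(\nu_s)<0<f''(\nu_m)$.

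\begin{notation}
Set $c_s:=f(\nu_s)$, $c_m:=f(\nu_m)$, and $\gamma_0:=2(\nu_m-\nu_s)^{1/2}$. For a set $S$, let $\Psi_S$ equal $1$ on $S$ and $-1$ elsewhere. The ball of volume $v$ and center $x$ is $B_v(x)$, and we abbreviate $B_v:=B_v(0)$, $\Psi_m:=\Psi_{B_{\nu_m}}$, $\Psi_s:=\Psi_{B_{\nu_s}}$. With $\|\cdot\|$ the norm of $L^2(\T)$, define
\[
|u-\Psi|_\T:=\min_{x\in\T}\|u-\Psi(\cdot-x)\|,\qquad
\lambda(S):=\min_x\frac{|S\triangle B_{|S|}(x)|}{|S|}.
\]
The volume functional of \cite{GWW} is $\nu(u):=\int_\T\chi(u)\,dx$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1-2\phi^{1/3}]$, and equals $1$ on $[1-\phi^{1/3},\infty)$.
\end{notation}

\subsection{Main result: a droplet-shaped local minimum}

\begin{theorem}\label{t:main}
Let $\xi>\tilde\xi_d$. For $\phi$ sufficiently small, $\E$ attains its minimum over
\[
\mathcal B:=\{u\in X_\phi:|u-\Psi_m|_\T\leq\gamma_0\}.
\]
Every minimizer $\um$ is a nonconstant local minimizer of $\E$ on $X_\phi$ and satisfies
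\begin{equation}\label{rates}
|\E(\um)-c_m|\leq C\phi,\qquad|\nu(\um)-\nu_m|\leq C\phi^{1/3}
\end{equation}
with $C=C(d,\xi)$. Moreover, for every $\gamma>0$ there is $\phi_0>0$ such that
\begin{equation}\label{close}
|\um-\Psi_m|_\T\leq\gamma\qquad\text{for all }0<\phi\leq\phi_0.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{GWW}]
Theorem 1.4 of \cite{GWW} is this statement for $\xi\in(\tilde\xi_d,\xi_d]$, where $\xi_d$ is the value at which $c_m=0$, with the errors $C(d)\phi^{1/3}$ and $C(d,\xi)\phi^{1/6}$ in \eqref{rates}. Since $C(d,\xi)\phi\leq\phi^{1/3}$ for small $\phi$, theorem \ref{t:main} contains it. The rate $\phi$ for the energy is the one observed numerically in \cite{GSWW}.
\end{remark}

The proof rests on one observation. Given $u\in X_\phi$ of bounded energy, let $A=\{u>0\}$ and subtract from $u$ the mean of $u-\Psi_A$. Up to an error $O(\phi)$, this lowers the energy by $(V-2|A|)^2/V$, which is precisely the bulk term in \eqref{f}. The energy that remains controls the perimeter of a superlevel set close to $A$. Read in the opposite direction, the same identity gives the matching upper bound.

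\subsection{Related results in the literature}
The shortest earlier proof that we know is the one through \cite[lemma 3.2]{GWW}. It uses the energy bounds of \cite{GW}, where the lower bound comes from a truncation of $u$ and separate estimates on three ranges of its values. It also uses the isoperimetric theorem of Morgan and Johnson \cite{MJ}, a torus version of the sharp quantitative isoperimetric inequality \cite{FMP}, and a comparison of the asymmetries of different superlevel sets. We use none of these for theorem \ref{t:main}. Our geometric input is the Euclidean isoperimetric theorem, together with basic facts about sets of finite perimeter.

Several ingredients are borrowed. Minimizing over a closed neighborhood of the limit profile is the method of Kohn and Sternberg \cite{KS}, also followed in \cite{GWW}, and inequality \eqref{MM} is that of Modica and Mortola \cite{MM,Mo}. The trial function, a droplet plus a constant, goes back to \cite{BCK,CCELM}. In \cite{CCELM} its energy is computed by expanding in the constant; the point here is to apply such an expansion to an \emph{arbitrary} function of bounded energy. Proposition \ref{p:iso} is known, and our proof of it combines three standard devices: cutting along an averaged grid \cite{BM,N}, concentration-compactness \cite{Li}, and Almgren's truncation argument \cite{Al}.

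\subsection{Organization}
Section \ref{S:prelim} contains the energy bounds, and section \ref{S:min} completes the proof of theorem \ref{t:main}. Section \ref{S:finer} is a supplement. There we add the inequality of \cite{FMP} and obtain rates for the sphericity of the droplet and for the approximate saddle point of \cite{GWW}.

\section{Notation and preliminary estimates}\label{S:prelim}

Constants $C$, $c>0$, constants implied by $O(\cdot)$, and the required smallness of $\phi$ may depend on $d$, on $\xi$, and on the parameters $\Lambda$, $a$ where these appear. We write $P(E)$ for the perimeter of $E$ in the torus and $D(E):=P(E)-p(|E|)$ for its deficit. The following facts are standard \cite{AFP,Ma}.
\begin{itemize}
\item A set $E\subset\R^d$ with $0<|E|<\infty$ has perimeter at least $p(|E|)$, with equality only for balls (up to null sets).
\item Sets with locally uniformly bounded perimeter are precompact in $L^1_{\rm loc}$, and the perimeter is lower semicontinuous.
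\item If $E$ is cut along a surface $\Gamma$, the perimeters of the pieces add up to $P(E)+2\HM(E\cap\Gamma)$. This holds for almost every sphere $\Gamma$ with a given center and almost every translate $\Gamma$ of a coordinate grid.
\item For $w\in H^1(\T)$ and continuous $g\geq0$, the coarea formula $\int g(w)|\nabla w|\,dx=\int g(t)P(\{w>t\})\,dt$ holds.
\end{itemize}
From the first three we deduce the following in subsection \ref{ss:iso}.

\begin{proposition}[Isoperimetry on the torus]\label{p:iso}
For every $\eps>0$ there is $\delta=\delta(d,\eps)>0$ such that any set $E$ of finite perimeter in a torus of side length $\ell$ with $0<|E|\leq\delta\ell^d$ satisfies
\begin{itemize}
\item[(i)] $D(E)\geq0$;
\item[(ii)] if $D(E)\leq\delta\,p(|E|)$, then $\lambda(E)\leq\eps$.
\end{itemize}
\end{proposition}

\subsection{Elementary bounds}
For $u\in H^1\cap L^4(\T)$ of arbitrary mean, define
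\[
M(u):=\int_\T\frac\phi2|\nabla u|^2+\frac1\phi G(u)\,dx,\qquad\text{so that}\qquad\E(u)=M(u)-V\Big(1-\frac\phi2\Big)^2.
\]
Let $\mu$ be the probability measure $c_0^{-1}\sqrt{2G(t)}\,dt=\frac34(1-t^2)\,dt$ on $(-1,1)$. Young's inequality and the coarea formula give
\begin{equation}\label{MM}
M(w)\geq\int_\T\sqrt{2G(w)}\,|\nabla w|\,dx\geq c_0\int P(\{w>t\})\,d\mu(t),
\end{equation}
with equality if $|w|\leq1$ and $\phi|\nabla w|=\sqrt{2G(w)}$ a.e. Also, for any measurable set $S$,
\begin{equation}\label{vol}
\big|\nu(u)-|S|\big|\leq\phi^{-2/3}\|u-\Psi_S\|^2,
\end{equation}
because $|\chi(u)-\mathbf 1_S|$ is at most $1$ and vanishes wherever $|u-\Psi_S|\leq\phi^{1/3}$.

\begin{lemma}[Adding a constant]\label{l:shift}
Let $M(u)\leq\Lambda$, and set $A:=\{u>0\}$ and $Z:=\int_\T(u-\Psi_A)\,dx$. Then
\begin{equation}\label{L2}
\|u-\Psi_A\|^2\leq4\Lambda\phi,\qquad|Z|\leq2\sqrt{\Lambda V},
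\end{equation}
and, uniformly for $\theta$ in bounded subsets of $\R$,
\begin{equation}\label{shift}
M\Big(u+\frac{\theta}{|\T|}\Big)=M(u)+\frac{(Z+\theta)^2-Z^2}{V}+O(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=u-\Psi_A$. Since $|z|=\big|1-|u|\big|$, we have $4G(u)=z^2(1+|u|)^2$, and hence
\[
z^2\leq4G(u),\qquad|z|^3\leq4G(u).
\]
As $\int G(u)\leq\Lambda\phi$, the first of these bounds and the Cauchy-Schwarz inequality give \eqref{L2}. Next, $G(\pm1+z)=z^2\pm z^3+z^4/4$. Applying the mean value theorem to the cubic and quartic terms, we find for $|s|\leq1$ that
\[
\big|G(u+s)-G(u)-2sz-s^2\big|\leq C|s|\big(z^2+|z|^3+s^2\big)\leq C|s|\big(G(u)+s^2\big).
\]
Take $s=\theta/|\T|=\theta\phi/V$. The integral of the right-hand side is then $O(\phi^2)$, while that of $2sz+s^2$ is $\phi(2\theta Z+\theta^2)/V$. Dividing by $\phi$ gives \eqref{shift}, since the gradient term is unchanged.
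\end{proof}

\subsection{Lower and upper bounds}

\begin{proposition}[Lower bound]\label{p:low}
Let $a>0$. Suppose that $u\in X_\phi$ satisfies $\E(u)\leq\Lambda$ and that $A:=\{u>0\}$ satisfies $|A|\geq a$. For $\phi$ sufficiently small, there is a set $E\subset\T$ with $|E|\leq C$ and $D(E)\geq0$ such that
\begin{equation}\label{low}
f(|A|)+c_0D(E)+|E\triangle A|\leq\E(u)+C\phi.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: Removing the bulk energy.}
Lemma \ref{l:shift} applies because $M(u)\leq\Lambda+V$. The mean constraint gives $Z=V-2|A|$, so $|A|\leq C$ by \eqref{L2}. Let $w:=u-Z/|\T|$. From \eqref{shift} with $\theta=-Z$, we obtain
\begin{equation}\label{split}
\E(u)=M(w)+\frac{(V-2|A|)^2}{V}-V+O(\phi).
\end{equation}
In particular $M(w)\leq C$. Subtracting the mean does not increase the $L^2$ norm, so $\|w-\Psi_A\|^2\leq\|u-\Psi_A\|^2\leq C\phi$.

\underline{Step 2: Choosing a level.}
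Let $E_t:=\{w>t\}$. A point $x\in A$ lies in $E_t\triangle A$ only if $t\geq w(x)$. Since the density of $\mu$ is at most $\frac32(1-t)$, these $t$ have $\mu$-measure at most $\frac34(1-w(x))^2$. For $x\notin A$, the corresponding bound is $\frac34(1+w(x))^2$. By Fubini's theorem,
\[
\int|E_t\triangle A|\,d\mu(t)\leq\tfrac34\|w-\Psi_A\|^2\leq C\phi.
\]
Multiply this by $K:=1+c_0p(a)/a$ and add \eqref{MM}. Since $\mu$ is a probability measure, some $E=E_t$ satisfies
\begin{equation}\label{level}
c_0P(E)+K|E\triangle A|\leq M(w)+C\phi.
\end{equation}
Hence $|E|\leq C$. As $|\T|=V/\phi\to\infty$, proposition \ref{p:iso}(i) gives $D(E)\geq0$.

Because $p$ is increasing and $p(v)/v$ is decreasing, we have
\[
p(|A|)-p(|E|)\leq\frac{p(|A|)}{|A|}\big(|A|-|E|\big)_+\leq\frac{p(a)}a|E\triangle A|.
\]
The left-hand side of \eqref{level} is therefore at least $c_0p(|A|)+c_0D(E)+|E\triangle A|$. Inserting this into \eqref{split} and recalling \eqref{f} yields \eqref{low}.
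\end{proof}

\begin{proposition}[Upper bound]\label{p:up}
For $\phi$ sufficiently small and every $v\in[0,V]$, there is $\hat u_v\in X_\phi$ with
\[
\E(\hat u_v)\leq f(v)+C\phi,\qquad\|\hat u_v-\Psi_{B_v}\|^2\leq C\phi.
\]
\end{proposition}

\begin{proof}
Let $r$ be the radius of $B_v$ and let $|x|$ denote the distance to the origin in $\T$. The Lipschitz function
\[
w(x):=\tanh\frac{r-|x|}{\sqrt2\,\phi}
\]
gives equality in \eqref{MM}. Its level set $\{w=t\}$ is part of a sphere of radius at most $r+\sqrt2\phi|\artanh t|$. Every power of $|\artanh|$ is $\mu$-integrable, so
\[
M(w)\leq c_0\sigma_d\int\big(r+\sqrt2\phi|\artanh t|\big)^{d-1}d\mu(t)\leq c_0p(v)+C\phi.
\]
Apply lemma \ref{l:shift} to $w$, for which $A=B_v$, with $\theta:=V-2v-Z$. Then $\hat u_v:=w+\theta/|\T|$ belongs to $X_\phi$, and
\[
M(\hat u_v)\leq c_0p(v)+\frac{(V-2v)^2}{V}+C\phi.
\]
This is the energy bound. The $L^2$ bound follows from \eqref{L2} and $\|\hat u_v-w\|^2=\theta^2\phi/V$.
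\end{proof}

\section{Existence and properties of the local minimizer}\label{S:min}

\subsection{Local minimizer}

\begin{proof}[Proof of theorem \ref{t:main}]
Fix $a\in(0,\nu_s)$ with $f(a)>c_m$. On $[a,\infty)$, the function $f$ has its only minimum at $\nu_m$. This minimum is nondegenerate and $f$ grows quadratically, so
\begin{equation}\label{quad}
f(v)\geq c_m+c(v-\nu_m)^2\qquad\text{for all }v\geq a.
\end{equation}

The set $\mathcal B$ contains $\hat u_{\nu_m}$ and is closed in $X_\phi$ under $L^2$ convergence. By Rellich's theorem and the direct method, $\E$ has a minimizer on $\mathcal B$. Let $u$ be any minimizer and let $A:=\{u>0\}$. Proposition \ref{p:up} gives $\E(u)\leq c_m+C\phi$. By \eqref{L2},
\[
2\big||A|-\nu_m\big|^{1/2}\leq|\Psi_A-\Psi_m|_\T\leq\gamma_0+C\phi^{1/2}.
\]
The definition of $\gamma_0$ then implies $|A|\geq\nu_s-C\phi^{1/2}\geq a$. Thus proposition \ref{p:low} applies, and together with \eqref{quad} it gives
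\begin{equation}\label{all}
c\big(|A|-\nu_m\big)^2+c_0D(E)+|E\triangle A|\leq\E(u)-c_m+C\phi\leq C\phi,
\end{equation}
where all three terms on the left are nonnegative.

The energy estimate in \eqref{rates} is immediate from \eqref{all}. The volume estimate follows from $|A|=\nu_m+O(\phi^{1/2})$, \eqref{vol}, and \eqref{L2}. Furthermore $|E|=\nu_m+O(\phi^{1/2})$ and $D(E)\leq C\phi$, so proposition \ref{p:iso}(ii) shows that $\lambda(E)\to0$ as $\phi\to0$, uniformly over all minimizers. Consequently
\[
|u-\Psi_m|_\T\leq\|u-\Psi_A\|+2\Big(|A\triangle E|+|E|\lambda(E)+\big||E|-\nu_m\big|\Big)^{1/2}\longrightarrow0,
\]
which is \eqref{close}. For small $\phi$, the set $\mathcal B$ therefore contains an $L^2$ neighborhood of $u$ in $X_\phi$, so $u$ is a local minimizer. Finally, $u$ differs from $-1+\phi$, the only constant in $X_\phi$, because $|A|>0$.
\end{proof}

\subsection{Isoperimetry on the torus}\label{ss:iso}

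\begin{proof}[Proof of proposition \ref{p:iso}]
\underline{Step 1: Cutting along a grid.}
Let $E$ be any set of finite perimeter and positive volume in the torus, and let $R=\ell/k$ with $k\in\mathbb N$. The average of $\HM(E\cap\Gamma)$ over all translates $\Gamma$ of the coordinate grid of mesh $R$ is $d|E|/R$. Hence some translate cuts $E$ into pieces $E\cap Q$ whose Euclidean perimeters add up to at most $P(E)+2d|E|/R$. Let $q$ be the largest volume of a piece. By the Euclidean isoperimetric inequality and the monotonicity of $p(v)/v$,
\begin{equation}\label{grid}
|E|\,\frac{p(q)}q\leq\sum_Qp(|E\cap Q|)\leq P(E)+\frac{2d|E|}R.
\end{equation}

\underline{Step 2: Proof of (ii).}
Suppose that (ii) fails for some $\eps$. After scaling, there are sets $E_n$ in tori of side lengths $\ell_n\to\infty$ with
\[
|E_n|=1,\qquad\limsup P(E_n)\leq p(1),\qquad\lambda(E_n)>\eps.
\]
For these sets \eqref{grid} reads $p(1)q^{-1/d}\leq P(E_n)+2d/R$. Thus for each $\eta\in(0,1/3]$ there is $R_\eta$ such that, for large $n$, some cube of side length at most $R_\eta$ contains a part of $E_n$ of volume greater than $1-\eta$. Translate $E_n$ so that the cube for $\eta=1/3$ contains the origin. The cubes for smaller $\eta$ must meet this one, and so
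\[
\lim_{r\to\infty}\limsup_{n\to\infty}|E_n\cap\{|x|>r\}|=0.
\]
Identify the torus with $[-\ell_n/2,\ell_n/2)^d$. A subsequence of $E_n$ converges in $L^1_{\rm loc}(\R^d)$, and by the last display also in $L^1(\R^d)$. The limit has volume $1$ and perimeter at most $p(1)$, so it is a ball. This contradicts $\lambda(E_n)>\eps$.

\underline{Step 3: Proof of (i).}
Scale so that $|E|=1$, and let $\rho$ be the radius of $B_1$. Let $\eps_0$ be a small constant depending only on $d$, and take the corresponding $\delta$ from (ii), decreased so that $\ell\geq\delta^{-1/d}>2(\rho+1)$. We may assume $D(E)\leq\delta p(1)$. After a translation, the Lipschitz function
\[
m(r):=|E\cap\{|x|>r\}|
\]
then satisfies $m(\rho)\leq\eps_0$. For almost every $r\in(\rho,\rho+1)$, we have $-m'(r)=\HM(E\cap\{|x|=r\})$.

We claim that $-m'\leq p(m)/8$ on a subset of $(\rho,\rho+1)$ of positive measure. Otherwise $m>0$ and $(m^{1/d})'\leq-p(1)/(8d)$ a.e.\ on this interval, which is impossible when $\eps_0^{1/d}<p(1)/(8d)$.

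Choose such an $r$ at which the cutting formula holds, and set $F:=E\cap\{|x|<r\}$ and $m:=m(r)$. The set $F$ lies in a Euclidean ball, so $D(F)\geq0$. Inequality \eqref{grid} with $k=1$ gives $P(E\setminus F)\geq p(m)-2dm/\ell$. Therefore
\[
P(E)=P(F)+P(E\setminus F)+2m'(r)\geq P(F)+\frac34p(m)-\frac{2dm}\ell\geq P(F)+\big(p(1)+1\big)m,
\]
where the last step uses $p(m)\geq\eps_0^{-1/d}p(1)m$ and the smallness of $\eps_0$. Since $p(|F|)=p(1-m)\geq(1-m)p(1)$, we conclude that
\begin{equation}\label{trunc}
D(E)\geq D(F)+|E\setminus F|\geq0.\qedhere
\end{equation}
\end{proof}

\section{Finer results: sphericity and the approximate saddle point}\label{S:finer}

The proof of theorem \ref{t:main} is complete. We now show that the same two energy bounds also give versions of \cite[theorems 1.10 and 1.19]{GWW}, with exponents independent of $d$. We do not track the dependence of the constants on $\xi$ or on the volume.

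For $\omega\in[0,V/2]$, let $\hat\E(\omega)$ be the minimum of $\E$ over $\{u\in X_\phi:\nu(u)=\omega\}$, and let $u_\omega$ be any minimizer.

\begin{proposition}\label{p:fine}
Let $a>0$. For $\phi$ sufficiently small and $|s|\leq1-2\phi^{1/3}$, the following hold.
\begin{itemize}
\item[(a)] $|\um-\Psi_m|_\T^2\leq C\phi^{1/2}$ and $\lambda(\{\um>s\})\leq C\phi^{1/3}$.
\item[(b)] For $\omega\in[a,V/2]$,
\[
|\hat\E(\omega)-f(\omega)|\leq C\phi^{1/3},\qquad|u_\omega-\Psi_{B_\omega}|_\T^2+\lambda(\{u_\omega>s\})\leq C\phi^{1/6}.
\]
\item[(c)] If $\omega_*\in[0,\nu_m]$ satisfies $\hat\E(\omega_*)\geq\sup_{[0,\nu_m]}\hat\E-\Lambda\phi^{1/3}$, then
\[
|\E(u_{\omega_*})-c_s|\leq C\phi^{1/3},\qquad|\omega_*-\nu_s|+|u_{\omega_*}-\Psi_s|_\T^2\leq C\phi^{1/6}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The theorem of Fusco, Maggi, and Pratelli \cite{FMP} states that $\lambda(F)^2\leq C(d)D(F)/p(|F|)$ for $F\subset\R^d$ with $0<|F|<\infty$. The same inequality holds for the sets $E$ of proposition \ref{p:iso}. Indeed, scale so that $|E|=1$. If $D(E)>\delta p(1)$, it suffices to note that $\lambda\leq2$. Otherwise \eqref{trunc} gives $\lambda(E)\leq\lambda(F)+2|E\setminus F|\leq CD(E)^{1/2}$.

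Now let $u$ be as in proposition \ref{p:low}, with $\E(u)\leq f(|A|)+\eta$ and $\phi\leq\eta\leq1$. Then \eqref{low} gives $D(E)+|E\triangle A|\leq C\eta$, whence $\lambda(A)\leq C\eta^{1/2}$. By \eqref{L2} and Chebyshev's inequality, $|\{u>s\}\triangle A|\leq C\phi^{1/3}$. Thus
\begin{equation}\label{stab}
|u-\Psi_{B_{|A|}}|_\T^2\leq C\eta^{1/2},\qquad\lambda(\{u>s\})\leq C\big(\eta^{1/2}+\phi^{1/3}\big).
\end{equation}

For (a), use \eqref{stab} with $\eta=C\phi$ and $|A|=\nu_m+O(\phi^{1/2})$.

For (b), note that $v\mapsto\nu(\hat u_v)$ is continuous, vanishes at $v=0$, and equals $v+O(\phi^{1/3})$ by \eqref{vol}. Every $\omega\in[0,V/2]$ is therefore of the form $\nu(\hat u_v)$ with $v=\omega+O(\phi^{1/3})$. In particular the constraint set is nonempty, and $u_\omega$ exists by the direct method. Proposition \ref{p:up} gives
\begin{equation}\label{hat}
\hat\E\leq f+o(1)\ \text{ uniformly on }[0,V/2],\qquad\hat\E\leq f+C\phi^{1/3}\ \text{ on }[a,V/2].
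\end{equation}
For $u=u_\omega$, \eqref{vol} and \eqref{L2} yield $|A|=\omega+O(\phi^{1/3})$. Now \eqref{low}, with $a/2$ in place of $a$, gives the lower bound on $\hat\E$, and \eqref{stab} with $\eta=C\phi^{1/3}$ gives the rest of (b).

For (c), part (b) at $\omega=\nu_s$ shows that $\hat\E(\omega_*)\geq c_s-C\phi^{1/3}$. On $[0,\nu_m]$ we have $f(\omega)\leq c_s-c(\omega-\nu_s)^2$, so the first bound in \eqref{hat} forces $\omega_*\geq\nu_s/2$. The second bound then gives
\[
c_s-C\phi^{1/3}\leq\hat\E(\omega_*)\leq c_s-c(\omega_*-\nu_s)^2+C\phi^{1/3}.
\]
This proves the estimates for the energy and the volume. The $L^2$ estimate follows from (b).
\end{proof}

\end{document}
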